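# Semi-inclusive bottom-Higgs production at the LHC: the electroweak effect beyond one loop for the heavy MSSM Higgs bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the electroweak calculation of $bg\to bH^0,bA^0$ in the MSSM at large $\tan\beta$ from one loop to all orders in the large logarithms. The cross section is written as the Higgs width into $b\bar b$ times a factor that needs no renormalization of the Higgs or bottom sectors. We compute this factor analytically at one loop, for arbitrary masses. For a hard bottom quark we resum it at next-to-next-to-leading logarithmic accuracy, which fixes all of its two-loop logarithms. We also resum the different double logarithms that arise for a soft bottom quark. The resulting cross section contains the complete one-loop effect and the three highest powers of the logarithms at every order.

## I. Introduction

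At large $\tan\beta$ the heavy neutral Higgs bosons of the Minimal Supersymmetric Standard Model (MSSM), $\mathcal H^0=H^0,A^0$, are produced mainly in association with bottom quarks. LHC searches have pushed their mass $M$ in this regime to the TeV range [1]. Each electroweak loop then brings up to two powers of $L=\ln(M^2/M_Z^2)$.

The available calculations can be grouped by the number of tagged bottom quarks. The inclusive process is known at third order in QCD [2] and at one electroweak loop in the MSSM [3]. The exclusive process is known at one electroweak loop in the Standard Model (SM) [4]. For the semi-inclusive process $bg\to b\mathcal H^0$, QCD and SUSY-QCD corrections are given in [5], and the SM weak corrections in [6].

The complete one-loop electroweak effect in the MSSM was computed numerically by Beccaria et al. [7]. They found that the corrections to the Yukawa vertex reproduce it within a few percent. They left open how to trade the scheme-dependent $\tan\beta$ for a measurable quantity. Analytic one-loop expressions are known at energies far above all masses [8]. For the fermionic decays of a heavy Higgs boson, Domingo and Paßehr exponentiated the leading double logarithm [9]. We know of no electroweak result beyond one loop for the semi-inclusive process.

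We normalize the production amplitude to the on-shell $\mathcal H^0b\bar b$ vertex. Dawson and Jaiswal [6] used this vertex as an approximation in the SM. Here we compute the remaining factor, $R$, and obtain three results:

1. the complete one-loop correction to $R$, Eq. (15), whose gauge part reduces to logarithms and dilogarithms for a heavy Higgs boson;
2. $R$ at next-to-next-to-leading logarithmic (NNLL) accuracy for $p_T\sim M$, Eq. (23), where the first missing term is a two-loop constant;
3. the cross section for $M_Z\lesssim p_T\lesssim M$, including every term $\alpha^n\ln^k$ with $k\ge 2n-2$ in the logarithms of $M/M_Z$ and $M/p_T$, Eqs. (7), (28) and (29).

The resummation relies on published factorization theorems [10–14], which we state where they are used.

We work at leading order in $\alpha_s$, with real parameters and an on-shell Higgs boson. In the loops we drop $m_b$ and powers of $\cot\beta$ at fixed bottom Yukawa coupling. Real $W$ and $Z$ emission is excluded, as in [7]. We do not treat the light boson $h^0$.

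Section II derives the one-loop amplitudes and Section III the higher orders. Section IV discusses checks and approximations, and Section V concludes. The sparticle loops and the integrals are in two appendices.

## II. Kinematics and one-loop amplitude

### A. Kinematics

For $b(p_b)\,g(p_g)\to b(p_b')\,\mathcal H^0$ we define

$$s=(p_b+p_g)^2,\qquad t=(p_b-p_b')^2,\qquad u=(p_g-p_b')^2,\qquad p_T^2=tu/s. \tag{1}$$

At large $\tan\beta$ the states $H^0,A^0,H^\pm$ form a doublet $\Phi$, with $M_{H^0}=M_{A^0}=M$ and $M_{H^\pm}^2=M^2+M_W^2$. Its coupling to quarks is $-Y\bar Q\Phi b_R+\text{h.c.}$, where $Q=(t_L,b_L)$.

We compute the crossed process $\mathcal H^0(P)\to b_L(p_1)\,\overline{b_R}(p_2)\,g(k)$. In this section and in the appendices, masses and momenta are in units of $M$. We set

$$s_0=2p_1\!\cdot\! p_2,\quad s_1=2p_1\!\cdot\! k,\quad s_2=2p_2\!\cdot\! k,\quad \bar s_i=1-s_i,\quad s_0+s_1+s_2=1. \tag{2}$$

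Production corresponds to

$$s_0=\frac{t}{M^2},\qquad (s_1,s_2)=\frac{(u,s)}{M^2}\ \ \text{for a final }b_L,\qquad (s_1,s_2)=\frac{(s,u)}{M^2}\ \ \text{for a final }b_R, \tag{3}$$

where the last case uses CP invariance. The continuation is $s_i\to s_i+i0$, and the logarithm of a ratio means the difference of logarithms.

### B. Born amplitude and cross section

Choose the gluon polarization so that $\epsilon\cdot p_1=0$. By the Dirac equation, any amplitude with the Born chiralities has the form $N_SS+N_DD$, with

$$S=2\epsilon\!\cdot\! p_2\,\bar u_1P_Rv_2,\qquad D=\bar u_1\not\epsilon\not k P_Rv_2,\qquad T=-\frac{S}{s_2}+\Big(\frac1{s_1}+\frac1{s_2}\Big)D. \tag{4}$$

Here $T$ is the Born amplitude without couplings. For gluon helicity $+$ one has $D=0$, and for helicity $-$ one has $D=-s_1S/s_0$. The ratio of any amplitude to $T$ is therefore

$$\rho_+[N_S,N_D]=-s_2N_S,\qquad \rho_-[N_S,N_D]=s_2(s_1N_D-s_0N_S). \tag{5}$$

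Amplitudes with other quark chiralities do not interfere with $T$. They require electroweak symmetry breaking and are power suppressed at large $M$.

We write the exact two-body and three-body amplitudes as

$$\mathcal M_2=F\,\bar u_1P_Rv_2,\qquad \mathcal M_{3,\pm}=-g_s\frac{\lambda^a}{2}\,F\,T_\pm\,R_\pm , \tag{6}$$

which defines $R_\pm$. The two-body width is $\Gamma_b=3M|F|^2/8\pi$, and $|T_+|^2:|T_-|^2=s_0^2:1$. Averaging over spins and colours gives

$$\frac{d\hat\sigma}{dt}=\frac{\pi\alpha_s}{18}\,\frac{\Gamma_b}{M}\sum_{b_L,\,b_R}\frac{t^2|R_+|^2+M^4|R_-|^2}{-s^3u}, \tag{7}$$

where the sum runs over the two assignments in (3).

### C. Renormalization and QED radiation

The two amplitudes in (6) have the same Yukawa coupling and the same external Higgs and quark factors. The coupling $g_s$ has no electroweak renormalization at this order in $\alpha_s$. Hence, in $R_\pm=1+\delta_\pm+\dots$, the term $\delta_\pm$ is the difference between the relative corrections to the bare amputated amplitudes.

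No counterterm enters $\delta_\pm$. The definition of $\tan\beta$, the Higgs wave-function factors and the $\Delta_b$ resummation [15] all reside in $\Gamma_b$.

Photonic infrared singularities are subtracted from both amplitudes in the $\overline{\rm MS}$ scheme at the scale $M_Z$. Our statements about higher orders refer to these subtracted amplitudes. The subtracted terms combine with real photon emission into a QED correction of order $\alpha e_b^2$, which can be treated as in [7].

### D. One-loop amplitudes

Let $D_i=q_i^2-m_i^2$, with

$$q_0=l,\quad q_1=l+p_1,\quad q_2=l+p_1+k,\quad q_3=l+P,\quad q_4=l-p_2,$$

and $m_0=m$, $m_1=m_2=m_q$. With $\Delta=\sum_i x_im_i^2-\sum_{i<j}x_ix_j(q_i-q_j)^2$, we define integrals over the simplex of Feynman parameters:

$$\langle f\rangle_{ijk}=-\int\frac{f}{\Delta},\qquad \langle f\rangle_{ijkn}=\int\frac{f}{\Delta^2},\qquad I_{ijkn}=\int\frac1\Delta . \tag{8}$$

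In Passarino–Veltman notation, $\langle1\rangle$ is $C_0$ or $D_0$, and $I=-2D_{00}$. We use the Feynman gauge and write $\kappa_1,\kappa_2,\kappa_t,\kappa_Y$ for $g'^2,g^2,y_t^2,Y^2$ divided by $16\pi^2$. A gluon attached to an internal quark always gives the combination

$$\not q_1\not\epsilon\not q_2+m_q^2\not\epsilon=\not q_1(2\epsilon\!\cdot\! q_1+\not\epsilon\not k)-D_1\not\epsilon . \tag{9}$$

**Loops on one quark leg.** Add the self-energy of the internal quark on leg 1 to the correction of its gluon vertex. By (9), the sum in $d$ dimensions is

$$\frac{D}{s_1}\Big[(2-d)(2C_{00}+B_1)+2s_1\langle x_0\rangle_{012}\Big]\ \ \text{(vector)},\qquad -\frac{D}{s_1}(2C_{00}+B_1)\ \ \text{(scalar)}.$$

An integration by parts in $x_2$ gives $2C_{00}+B_1=s_1\langle x_0x_2\rangle_{012}$. These loops therefore equal $f_VD$ and $f_SD$, with

$$f_V(s_1)=2\langle x_0(1-x_2)\rangle_{012},\qquad f_S(s_1;m,m_q)=-\langle x_0x_2\rangle_{012}. \tag{10}$$

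**Vector exchange between $Q$ and $\Phi$.** Put $w=p_2+k$. The Yukawa vertex correction has numerator $q_1^2+2\not w\not q_1$ if the gluon is on leg 2. It has numerator $q_2^2+(\not p_1+\not k+2\not p_2)\not q_2$ if the gluon is on leg 1. The box numerator is $(\not q_1+2\not w)$ times (9), which equals

$$(m_q^2+2\not w\not q_1)(2\epsilon\!\cdot\! q_1+\not\epsilon\not k)+D_1(\not\epsilon\not q_2-2\not w\not\epsilon). \tag{11}$$

For $W$ exchange, $m_q=m_t$ and $m_3=M_{H^\pm}$, and the $G^\pm$ graphs must be added. They are obtained by replacing $g_{\mu\nu}$ with $-l_\mu l_\nu/M_W^2$ and discarding the terms that cancel a propagator. Since $l\cdot(2P+l)=D_3+M_W^2$, they remove the $m_q^2$ term of (11) and turn $q_{1,2}^2$ into $D_{1,2}$ in the vertices. These last terms give a common bubble times $T$, which cancels in $\delta_\pm$.

In the box we shift $q_1\to l+x_0p_1-x_2k-x_3w$ and use $\bar u_1\not w\not\epsilon P_Rv_2=S-D$. Including $f_V$, we obtain

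$$
\begin{aligned}
\delta^{Q\Phi}_\pm&=\rho_\pm[N_S,N_D]-V(0),\qquad V(s_2)=2\langle\bar s_2x_0-s_2x_3\rangle_{013},\\
N_S&=-\frac{V(s_2)}{s_2}-2\langle1\rangle_{023}-2I_{0123}-2\big\langle x_3[\bar s_2x_0-s_2(x_2+x_3)]\big\rangle_{0123},\\
N_D&=\frac{V(s_2)}{s_2}+\frac{2\langle x_0\rangle_{023}}{s_1}+f_V(s_1)+2\langle1\rangle_{023}+2I_{0123}+2\langle\bar s_2x_0-s_2x_3\rangle_{0123}.
\end{aligned}\tag{12}
$$

Exchange between $b_R$ and $\Phi$ gives $\delta^{b\Phi}_\pm=\delta^{Q\Phi}_\pm(s_1\leftrightarrow s_2)$.

**Vector exchange between the quarks.** Here $m_q=m_4=0$. Up to a constant, the on-shell vertex is $U(s_0)=-2s_0\langle1\rangle_{014}$. The box with the gluon next to leg 1 has numerator

$$\gamma^\mu\not q_1\not\epsilon\not q_2\not q_4\gamma_\mu=4\epsilon\!\cdot\! l\,(D_4-s_0)+4D_1\,\epsilon\!\cdot\! p_2+\gamma^\mu\not q_1\not\epsilon\not k\not q_4\gamma_\mu . \tag{13}$$

The last term is antisymmetric in $q_1$ and $q_4$. After the shift of $l$ it reduces to $-2s_0x_0D$.

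Add to this box the vertex correction with the gluon on leg 1, and subtract $U(s_0)$ times the Born emission from leg 1. The result vanishes for $\epsilon\to k$. It is thus gauge invariant on its own, and its mirror image follows from $s_1\leftrightarrow s_2$. Including $f_V$,

$$
\begin{aligned}
\delta^{Qb}_\pm&=U(s_0)-U(1)+\big\{\rho_\pm[N_S',N_D']+(s_1\leftrightarrow s_2)\big\},\\
N_S'&=2\langle1\rangle_{024}-2s_0\langle x_4\rangle_{0124},\\
N_D'&=f_V(s_1)-2s_0\langle x_0\rangle_{0124}+\frac2{s_1}\Big[B_0(s_1;m,0)-B_0(0;m,0)-\langle1\rangle_{024}+s_0\langle1\rangle_{014}\Big].
\end{aligned}\tag{14}
$$

**Sum.** If legs 1 and 2 have outgoing charges $e_1$ and $e_2$, the three exchanges have weights

$$c^{Q\Phi}=e_1(e_1+e_2),\qquad c^{b\Phi}=e_2(e_1+e_2),\qquad c^{Qb}=-e_1e_2 .$$

The loops on leg 1 then have the correct weight $e_1^2=c^{Q\Phi}+c^{Qb}$, and likewise for leg 2. Table I lists the values.

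| boson | coupling $\kappa_V$ | $c^{Q\Phi}$ | $c^{b\Phi}$ | $c^{Qb}$ |
|---|---|---|---|---|
| $W$ | $\kappa_2$ | $1/2$ | $0$ | $0$ |
| $Z$ | $\kappa_2/c_W^2$ | $1/4-s_W^2/6$ | $s_W^2/6$ | $s_W^4/9-s_W^2/6$ |
| $\gamma$ | $\kappa_2s_W^2$ | $0$ | $0$ | $1/9$ |
| $SU(2)$, $i=2$ | $\kappa_2$ | $3/4$ | $0$ | $0$ |
| $U(1)$, $i=1$ | $\kappa_1$ | $1/12$ | $1/6$ | $-1/18$ |

*Table I. Weights of the three exchanges. In each column, $\sum\kappa c$ is the same for the first three rows as for the last two.*

The complete one-loop correction is

$$\delta_\pm=\sum_{V=W,Z,\gamma}\kappa_V\Big(c_V^{Q\Phi}\delta^{Q\Phi}_\pm+c_V^{b\Phi}\delta^{b\Phi}_\pm+c_V^{Qb}\delta^{Qb}_\pm\Big)+\kappa_t\,\rho_\pm\big[0,f_S(s_1;M_W,m_t)\big]+\delta^{\rm heavy}_\pm , \tag{15}$$

$$\delta^{\rm heavy}_\pm=\kappa_Y\,\rho_\pm\big[0,\ f_S(s_1;M,0)+f_S(s_2;M,0)+f_S(s_2;M_{H^\pm},m_t)\big]+\delta^{\rm SUSY}_\pm .$$

The masses $(m,m_q,m_3)$ are $(M_W,m_t,M_{H^\pm})$ for the $W$ and $(M_Z,0,M)$ for the $Z$. The term $\delta^{\rm SUSY}_\pm$ is given in Appendix A.

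No other graph contributes. The bosons $h^0$ and $G^0$ decouple from the bottom quark, and $H^0$ and $A^0$ exchange cancel across the Yukawa vertex. A gluon attached to a closed loop gives zero by colour.

### E. Heavy Higgs limit

For $m,m_q\to0$ and $m_3\to1$ the integrals are evaluated in Appendix B. The mass $m_q$ drops out, and

$$
\begin{aligned}
\delta^{Q\Phi}_+&=2(\ln m^2+1)\ln\bar s_2-2\ln^2\bar s_2-2\,{\rm Li}_2(s_2)+2\varphi(s_1)-2\varphi(s_1/\bar s_2),\\
\delta^{Q\Phi}_-&=-2\ln\bar s_2\,\ln\frac{-s_1}{m^2}-\ln^2\bar s_2-2\,{\rm Li}_2(s_2)-s_2,
\end{aligned}\tag{16}
$$

$$
\begin{aligned}
\delta^{Qb}_+&=2(\ln m^2+i\pi)\ln s_0-\ln^2s_0-2\,{\rm Ls}(s_0,s_1)-2\,{\rm Ls}(s_0,s_2),\\
\delta^{Qb}_-&=\delta^{Qb}_+-s_1-s_2 ,
\end{aligned}\tag{17}
$$

where

$$\varphi(x)=-\frac{\ln^2(-x)+\pi^2}{2(1-x)^2}-\frac{\ln(-x)}{1-x},\qquad {\rm Ls}(x,y)={\rm Li}_2(1-x)+{\rm Li}_2(1-y)+\ln x\ln y-\frac{\pi^2}{6}.$$

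The subtracted photon term in (15) is given by (17) with $m=M_Z$, at any $p_T$.

Let $h_{i,\pm}$ be the sum of the three exchanges with the weights $c_i$ of Table I, evaluated from (16) and (17) at $m=1$. Since $f_S\to-1/(2s_1)$, the top Yukawa term is $h_{t,+}=0$, $h_{t,-}=-s_2/2$. We define

$$H_\pm(\mu)=\sum_{i=1,2}\kappa_i(\mu)\Big[h_{i,\pm}-2\Lambda_i\ln\frac{M^2}{\mu^2}\Big]+\kappa_t(\mu)\,h_{t,\pm}, \tag{18}$$

$$\Lambda_2=\tfrac34\ln\bar s_2,\qquad \Lambda_1=\tfrac1{12}\ln\bar s_2+\tfrac16\ln\bar s_1-\tfrac1{18}\ln s_0 .$$

For $p_T\gg M_Z,m_t$, Eq. (15) becomes

$$\delta_\pm=H_\pm(M_Z)-\kappa_2\ln\frac{M_Z^2}{M_W^2}\,\ln\bar s_2+\delta^{\rm heavy}_\pm . \tag{19}$$

From here on the couplings in $\delta^{\rm heavy}_\pm$ are taken at the scale $M$, and those in the rest of $\delta_\pm$ at $M_Z$.

## III. Higher orders

We now assume $M\gg M_Z,m_t$, with $\sqrt s$ and the sparticle masses of order $M$. We also take $t/u$ of order one, as appropriate to a centrally tagged quark. Power corrections are neglected beyond one loop.

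### A. Factorization

We use two published results.

The first is the factorization theorem of Chiu et al. [10, 11]. An amplitude whose invariants are large compared with the weak scale takes the form

$$\mathcal M=C(\mu)\,\exp\Big[-\int_{M_Z}^{\mu}\frac{d\mu'}{\mu'}\,\gamma(\mu')\Big]\,e^{\mathcal D}. \tag{20}$$

The coefficient $C$ is computed in the unbroken theory. The low-scale matching $\mathcal D$ is a soft function of the directions plus one process-independent collinear function per leg. To all orders, each collinear function is linear in the logarithm of the energy of its leg.

The second is the anomalous dimension of Becher and Neubert [12]. With only one massive leg it is a sum over pairs of legs through two loops. In our notation,

$$\gamma=\sum_{i=1,2}\gamma_i\Big[c_i^{Qb}\ln\frac{-s_0M^2}{\mu^2}+c_i^{Q\Phi}\ln\frac{\bar s_2M}{\mu}+c_i^{b\Phi}\ln\frac{\bar s_1M}{\mu}\Big]+\gamma_Q+\gamma_b+\gamma_\Phi . \tag{21}$$

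The last three terms do not depend on the kinematics.

The cusp anomalous dimensions are $\gamma_i=4\kappa_i(1+K_i\kappa_i)$, where [10]

$$K=\Big(\frac{67}9-\frac{\pi^2}3\Big)C_A-\frac{10}9\sum_{\rm Weyl}T-\frac89\sum_{\text{complex scalars}}T$$

and $T$ is here the Dynkin index. Only SM fields are active below $M$. With $d\kappa_i/d\ln\mu^2=b_i\kappa_i^2+\dots$ and $d\kappa_t/d\ln\mu^2=\beta_t\kappa_t$,

$$K_2=\frac{70}9-\frac{2\pi^2}3,\quad K_1=-\frac{104}9,\quad b_2=-\frac{19}6,\quad b_1=\frac{41}6,\quad \beta_t=\frac92\kappa_t-\frac94\kappa_2-\frac{17}{12}\kappa_1 . \tag{22}$$

In the resummed formulae the gauge couplings run at two loops.

### B. Hard bottom quark

At leading order in $\alpha_s$ the gluon contributes to neither $\gamma$ nor $\mathcal D$. The amplitudes $\mathcal M_2$ and $\mathcal M_3$ then have the same three charged legs. These form a single gauge invariant, $\bar Q\Phi b_R$, so there is no operator mixing.

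The anomalous dimension of $\mathcal M_2$ is (21) at $s_0=\bar s_1=\bar s_2=1$. The difference between the two anomalous dimensions is thus $\sum_i\gamma_i\Lambda_i$. In particular, the two-loop parts of $\gamma_Q$, $\gamma_b$ and $\gamma_\Phi$ cancel.

The same cancellation occurs in $\mathcal D$. In the Higgs rest frame the quark energies are $\bar s_2M/2$ and $\bar s_1M/2$ in $\mathcal M_3$, and both are $M/2$ in $\mathcal M_2$. By linearity, $\mathcal D_3-\mathcal D_2$ contains no $L$ at any order.

At one loop, the kinematic dependence that a boson $V$ contributes to $\mathcal D$ is proportional to $\ln(M_V^2/M_Z^2)$ [10, 11]. Only the $W$ survives in the difference, and it gives the second term of (19). The remaining terms of (19) therefore determine the ratio of the coefficients $C$. For $p_T\sim M$ we find

$$\ln R_\pm=H_\pm(\mu_h)+\delta^{\rm heavy}_\pm-\sum_i\Lambda_i\int_{M_Z}^{\mu_h}\frac{d\mu}{\mu}\,\gamma_i-\kappa_2(M_Z)\ln\frac{M_Z^2}{M_W^2}\,\ln\bar s_2 ,\qquad \mu_h\sim M . \tag{23}$$

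We have omitted the two-loop matching at the two scales and the three-loop anomalous dimension. These contribute at most $\kappa^nL^{n-2}$. Equation (23) thus contains every term $\kappa^nL^n$ and $\kappa^nL^{n-1}$ of $\ln R_\pm$, which is NNLL accuracy. The leading tower $\kappa^nL^{n+1}$ is absent.

Expanding in the couplings at $M_Z$ gives all the two-loop logarithms:

$$R_\pm=1+\delta_\pm+\frac{\delta_\pm^2}2+\sum_i\kappa_i^2\Big[-b_i\Lambda_iL^2+(b_ih_{i,\pm}-2K_i\Lambda_i)L\Big]+\kappa_t\beta_t\,h_{t,\pm}L+O(\kappa^2L^0,\kappa^3). \tag{24}$$

### C. Soft bottom quark

A large part of the rate comes from $p_T\ll M$, where $t$ and $u$ are of order $Mp_T$. By (7) only $R_-$ matters there.

Take a final $b_L$, so that $s_0,s_1\to0$; a final $b_R$ is the mirror case. Then $\delta^{b\Phi}_-\to0$. With $\ell=\ln(-s_1/m^2)$, Eqs. (16) and (17) both tend to

$$\Big[\ell^2-1-\frac{\pi^2}6\Big]-\Big[(\ell+\ln\xi)^2+\frac{\pi^2}6\Big], \tag{25}$$

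with $\xi=\bar s_2$ for $\delta^{Q\Phi}_-$ and $\xi=s_0$ for $\delta^{Qb}_-$. The first bracket has no large logarithm at the scale $\sqrt{-u}$, and the second has none at the scale $p_T$. No single choice of $\mu_h$ in (23) removes both.

The factorization that separates these scales is known from $B\to\gamma\ell\nu$ [13, 14]. Suppose a collinear quark from a hard vertex turns into an energetic neutral vector and a soft quark. The amplitude is then the hard coefficient of that vertex times a jet function $J$, convolved with a soft matrix element. The function $J$ does not depend on the other legs. At next-to-leading logarithmic (NLL) accuracy it obeys

$$\frac{dJ(p^2)}{d\ln\mu}=-\gamma_J\Big\{\ln\frac{-p^2}{\mu^2}\,J(p^2)+\int_0^\infty\! dx\Big[\frac{\theta(1-x)}{1-x}+\frac{\theta(x-1)}{x(x-1)}\Big]\big[J(xp^2)-J(p^2)\big]\Big\}, \tag{26}$$

where $\gamma_J$ is the cusp anomalous dimension in the representation of the quark.

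In our problem the gluon is the neutral vector, and the electroweak group takes the place of colour. The one-loop kernel and the two-loop cusp term are additive in the group factors, so $\gamma_J=\sum_iC_i\gamma_i$. The Casimirs of the tagged quark are $(C_1,C_2)=(\frac1{36},\frac34)$ for $b_L$ and $(\frac19,0)$ for $b_R$. The Yukawa loop adds only the constant $-\kappa_t/2$ to $J$.

The incoming quark could also emit the soft quark and turn into an electroweak boson. This does not contribute, because the remaining hard vertex would have the gluon as its only coloured leg.

The hard coefficient is that of $\mathcal M_2$ and cancels in $R_-$. At $\mu_s\sim p_T$ the soft matrix element has no large logarithm, and at lowest order it sets $p^2=u$. Powers of $p^2$ are eigenfunctions of the integral in (26), and the solution is [13, 14]

$$\ln J(u,\mu_s)=\int_{\mu_s}^{\sqrt{-u}}\frac{d\mu}{\mu}\,\gamma_J\ln\frac{-u}{\mu^2}+\ln\frac{e^{-2\gamma_E\eta}\,\Gamma(1-\eta)}{\Gamma(1+\eta)},\qquad \eta=\int_{\mu_s}^{\sqrt{-u}}\frac{d\mu}{\mu}\,\gamma_J . \tag{27}$$

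Below $\mu_s$ the ratio evolves as in Section III B.

### D. Total result

With $\mu_s=\max(p_T,M_Z)$, the two regions combine into

$$
\begin{aligned}
\ln R_\pm={}&\delta_\pm+H_\pm(\mu_s)-H_\pm(M_Z)-\sum_i\Lambda_i\int_{M_Z}^{\mu_s}\frac{d\mu}{\mu}\,\gamma_i\\
&+\ln J(u,\mu_s)-\sum_iC_i\,\kappa_i(\mu_s)\ln^2\frac{-u}{\mu_s^2}.
\end{aligned}\tag{28}
$$

Here $\delta_\pm$ is the full expression (15), and the second line is dropped if $-u<\mu_s^2$.

The terms after $\delta_\pm$ cancel at first order, so (28) is exact at one loop for any $p_T$. Beyond one loop there are three cases.

- For $p_T\sim M$ the second line is a two-loop constant. By (19) the first line is (23), so the accuracy is NNLL.
- For $M_Z\ll p_T\ll M$, Eq. (25) shows that the last term removes the only large logarithm of $H_-(\mu_s)$. What remains is the NLL result of Section III C with its one-loop constant.
- For $p_T\sim M_Z$ there is no evolution below $\mu_s$, and $\delta_-$ minus the jet logarithm is the one-loop matching at $M_Z$. Its one large logarithm comes from the collinear function that is present in $\mathcal M_2$ and absent for the soft quark. It exponentiates by (20), so the accuracy is again NLL with the one-loop constant.

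Equations (7) and (28) express the cross section through a partial width. The only remaining dependence on $\tan\beta$ is in the couplings and masses inside $\delta^{\rm heavy}_\pm$.

For a prediction in terms of Lagrangian parameters we apply (20) to $\mathcal M_2$. At one loop, a leg with Casimir $C$ contributes $-3C\kappa$ to $\gamma$ if it is a massless fermion and $-2C\kappa$ if it is massive. The doublet $Q$ also contributes $\kappa_t/2$ [11, 12]. Hence

$$\Gamma_b=\frac{3MY^2(M)}{16\pi}\exp\big[\Delta_1+\mathcal S-\mathcal S_1\big], \tag{29}$$

$$\mathcal S=-2\int_{M_Z}^M\frac{d\mu}{\mu}\Big[\Big(\frac34\gamma_2+\frac5{36}\gamma_1\Big)\ln\frac M\mu-\frac{15}4\kappa_2-\frac{11}{12}\kappa_1+\frac{\kappa_t}2\Big].$$

Here $\mathcal S_1$ is the first-order term of $\mathcal S$ in the couplings at $M_Z$. The quantity $\Delta_1$ is the known one-loop relative correction to the width [9, 16], with the photon subtracted as above and the Yukawa coupling renormalized at $M$. It includes the one-loop logarithm of $\mathcal D_2$. At two loops,

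$$\mathcal S-\mathcal S_1=\kappa_2^2\Big[\frac{19}{24}L^3+\Big(\frac{\pi^2}2-\frac{565}{48}\Big)L^2\Big]+\kappa_1^2\Big[-\frac{205}{648}L^3+\frac{6139}{1296}L^2\Big]-\frac{\kappa_t\beta_t}4L^2 . \tag{30}$$

The terms missing from the exponents (28) and (29) are at most of order $\kappa^n\ln^{n-1}$ with $n\ge2$. After exponentiation they affect only $\kappa^n\ln^k$ with $k\le2n-3$. The cross section (7) therefore contains every term with $k\ge2n-2$.

## IV. Checks and approximations

The amplitudes pass several analytic checks.

1. The coefficient of $\ln m^2$ in (16) and (17) agrees with the anomalous dimension (21), which was not used to derive them.
2. In the collinear limit $s_1\to0$, with $z=s_0=\bar s_2$, the term $\delta^{b\Phi}_\pm$ vanishes. Both $\delta^{Q\Phi}_+$ and $\delta^{Qb}_+$ tend to $-2\ell\ln z-\ln^2z-2{\rm Li}_2(1-z)$, and the negative-helicity terms differ from this by $-(1-z)$. Two different boxes thus give the same splitting amplitude, as collinear factorization requires.
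3. The first bracket of (25) is the one-loop jet function of [13, 14], including its rational term.
4. The double logarithm of $\mathcal S_1$ is $-(\frac34\kappa_2+\frac5{36}\kappa_1)L^2$. It agrees with Eq. (2.4a) of [9] once the QED term subtracted there is restored.

Setting $R_\pm=1$ in (7) gives a gauge-invariant counterpart of the reduced vertex approximation of [7]. Its error is (28), which has no $\Delta_b$-type term and, for a hard quark, no double logarithm. This accounts for the success of vertex approximations for $H^0$ and $A^0$.

To indicate the sizes, we substitute $M=2$ TeV and $(\kappa_1,\kappa_2,\kappa_t)=(0.81,\,2.69,\,5.9)\times10^{-3}$ in the partonic formulae. We have not performed a hadronic integration.

At $s=2M^2$ and $t=u$, the first two terms of (19) change the cross section by about $-0.4\%$. At $-u=MM_Z$, the jet double logarithm alone gives $+3.9\%$ for a tagged $b_L$ and $+0.2\%$ for a tagged $b_R$.

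In $\Gamma_b$ the one-loop double and single logarithms are $-8.1\%$ and $+4.4\%$. Exponentiating the double logarithm alone would give a two-loop term of $+0.33\%$. Leaving aside the model-dependent one-loop constant, Eqs. (29) and (30) give $+0.07\%-0.16\%=-0.09\%$. The subleading logarithms therefore change both the size and the sign of this estimate.

## V. Conclusions

We have carried the electroweak calculation of semi-inclusive $H^0$ and $A^0$ production at large $\tan\beta$ beyond one loop. The cross section is the width $\Gamma_b$ times a scheme-independent factor. This factor is now known analytically at one loop, at NNLL for a hard bottom quark, and at NLL for a soft one. Using $\Gamma_b$ as the input removes the definition of $\tan\beta$ from the normalization, which was one of the points left open in [7].

In our example the purely electroweak two-loop logarithms of the width are at the per-mille level. They are not approximated by exponentiating the leading logarithm.

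This is not a complete two-loop calculation. The two-loop constant of $R$ remains unknown, as do the two-loop single logarithms of $\Gamma_b$ and of $R$ in the soft region. Mixed QCD-electroweak terms and $h^0$ production also require separate work.

## Appendix A: Sparticle loops

Let $(\chi_\alpha,\tilde q_i)$ run over the neutralino–sbottom and chargino–stop pairs. We write the MSSM vertices as $-i$ times

$$\bar b\chi_\alpha\tilde q_i:\ \lambda^L_{\alpha i}P_R+\lambda^R_{\alpha i}P_L,\qquad \mathcal H^0\tilde q_i^*\tilde q_j:\ A_{ij},$$

$$\mathcal H^0\bar\chi_\alpha\chi_\beta:\ \eta^L_{\alpha\beta}P_L+\eta^R_{\alpha\beta}P_R,\qquad \mathcal H^0\bar bb:\ yP_R+y^*P_L .$$

Inside a loop the gluon couples only to the squark, with the factor $2\epsilon\cdot l$. The term $\delta^{\rm SUSY}_\pm$ is the sum of three contributions.

**Loops on one quark leg.** The steps leading to (10) give the scalar result with the opposite sign:

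$$-\frac1{16\pi^2}\sum_{\alpha,i}\rho_\pm\Big[0,\ |\lambda^L_{\alpha i}|^2f_S(s_1;m_\alpha,\tilde m_i)+|\lambda^R_{\alpha i}|^2f_S(s_2;m_\alpha,\tilde m_i)\Big].$$

In the massless limit the higgsino–stop loop cancels $\kappa_th_{t,-}$, as supersymmetry requires.

**Higgs boson attached to squarks.** The masses are $m_0=m_\alpha$, $m_1=m_2=\tilde m_i$ and $m_4=\tilde m_j$. Only the mass term of the $\chi$ propagator has the Born chirality. Grouping the graphs as in (14) gives

$$-\sum_{\alpha,i,j}\frac{\lambda^L_{\alpha i}A_{ij}\lambda^{R*}_{\alpha j}m_\alpha}{16\pi^2y}\Big\{\langle1\rangle_{014}-\langle1\rangle_{014}\big|_{s_0=1}+r_\pm+r_\pm(s_1\leftrightarrow s_2,\ \tilde m_i\leftrightarrow\tilde m_j)\Big\},$$

$$r_\pm=\rho_\pm\Big[\langle x_4\rangle_{0124},\ \big(\langle1\rangle_{024}-\langle1\rangle_{014}\big)/s_1\Big].$$

**Higgs boson attached to charginos or neutralinos.** The masses are $m_0=m_\alpha$, $m_1=m_2=\tilde m_i$ and $m_3=m_\beta$. The numerator is $z_1\not l(\not l+\not P)+z_2$, with $z_1=\eta^L_{\alpha\beta}$ and $z_2=m_\alpha m_\beta\eta^R_{\alpha\beta}$. The vertices with the gluon on leg 2 and on leg 1 are, respectively,

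$$v(s_2)=z_1B_0(s_2;\tilde m_i,m_\beta)+\langle z_2+z_1(m_\alpha^2-x_3)\rangle_{013},$$

$$\hat v(s_1)=z_1B_0(s_1;\tilde m_i,m_\alpha)+\langle z_2+z_1(m_\beta^2-x_0)\rangle_{023}.$$

Adding the box gives

$$N_S=-\frac{v}{s_2}-z_1\langle x_3\rangle_{123}-\big\langle x_3[z_2+z_1(m_\alpha^2-x_3-s_1x_2)]\big\rangle_{0123},\qquad N_D=\frac{v}{s_2}+\frac{\hat v}{s_1}-z_1I_{0123}.$$

The contribution is

$$-\sum_{\alpha,\beta,i}\frac{\lambda^L_{\alpha i}\lambda^{R*}_{\beta i}}{16\pi^2y}\Big\{\rho_\pm[N_S,N_D]-v(0)\Big\}.$$

## Appendix B: Integrals in the heavy Higgs limit

Write $\Delta$ as a homogeneous quadratic form, and let $X=\sum_ix_i$. Integrating $\partial_i[1/(X\Delta)]$ and $\partial_i[x_j/(X^2\Delta)]$ gives, for a box,

$$\langle\partial_i\Delta\rangle=-I-\langle1\rangle^{(i)},\qquad \langle x_j\partial_i\Delta\rangle=\delta_{ij}I-2I_j-\langle x_j\rangle^{(i)}. \tag{B1}$$

Here $I_j=\int x_j/\Delta$, and $(i)$ denotes the triangle without line $i$. For a triangle,

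$$\langle\partial_i\Delta-\partial_j\Delta\rangle=\int_{x_i=0}\ln\Delta-\int_{x_j=0}\ln\Delta . \tag{B2}$$

**Exchange between $Q$ and $\Phi$.** Apart from the small masses, $\Delta=x_3(\bar s_2x_1+x_2+x_3)-s_1x_0x_2$. The triangle 023 is finite:

$$C(s_1)\equiv\langle1\rangle_{023}=-\int_0^1\frac{dy}{1-\bar s_1y}\ln\frac{1-y}{-s_1y}=-\frac{\ln^2(-s_1)+\pi^2}{2\bar s_1}.$$

Equation (B2) then gives

$$\langle x_0\rangle_{023}=\frac{C(s_1)-\ln(-s_1)}{\bar s_1}=\varphi(s_1),\qquad \bar s_1\langle x_3\rangle_{023}=s_1(1+s_1)\varphi(s_1)-s_1\ln(-s_1)-1 .$$

Direct integration at $m_q=0$ and $m\to0$ gives

$$\langle x_3\rangle_{013}=\frac{\ln\bar s_2}{s_2},\qquad \langle x_3\rangle_{123}=-\frac1{s_2}-\frac{\bar s_2\ln\bar s_2}{s_2^2},$$

$$\langle\bar s_2x_1+x_3\rangle_{013}=1+\ln\frac{m^2}{\bar s_2},\qquad s_1f_V=2\ln\frac{-s_1}{m^2}-3,$$

$$\bar s_2\langle1\rangle_{013}=-\ln^2\frac{\bar s_2}{m}-{\rm Li}_2(s_2)+\text{const}.$$

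The last integral is obtained by splitting the $x_3$ range at a point between $m$ and 1. Since $V=2\bar s_2\langle1\rangle_{013}-2\langle\bar s_2x_1+x_3\rangle_{013}$,

$$V(s_2)-V(0)=2(\ln m^2+1)\ln\bar s_2-2\ln^2\bar s_2-2\,{\rm Li}_2(s_2). \tag{B3}$$

To find $I=I_{0123}$, use projective invariance to set $x_2+x_3=1$. The integral over $x_0$ and $x_1$ is then the second divided difference of $z\ln z$ at the points $-s_1x_2$, $\bar s_2x_3$ and $x_3$. Comparing with the integral for $C$ gives

$$s_2I=\hat C-C,\qquad C=C(s_1),\quad \hat C=C(s_1/\bar s_2).$$

From (B1) with $i=1,2$, the box moments are

$$\bar s_2\langle x_3\rangle=-I-C,\qquad s_1\langle x_0\rangle=\langle x_3\rangle+I+\langle1\rangle_{013}.$$

For the quadratic moment in (12) we use the two identities

$$\bar s_2x_0-s_2(x_2+x_3)=\bar s_2X-\partial_3\Delta+\frac{\partial_1\Delta}{\bar s_2},$$

$$s_1\bar s_2X=s_2\,\partial_0\Delta+\frac{s_0-s_1s_2}{\bar s_2}\,\partial_1\Delta-\bar s_2\,\partial_2\Delta+s_1\,\partial_3\Delta .$$

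Multiplying them by $x_3$ and applying (B1) gives

$$\big\langle x_3[\bar s_2x_0-s_2(x_2+x_3)]\big\rangle=-2I-C-\frac{2s_2I_3+\langle x_3\rangle_{023}}{\bar s_2},$$

$$\frac{4s_0s_2}{\bar s_2}I_3=s_1(2I+C)-s_2\langle x_3\rangle_{123}-\frac{s_0-s_1s_2}{\bar s_2}\langle x_3\rangle_{023}+\bar s_2\langle x_3\rangle_{013}.$$

We insert these in (12) and use $\bar s_1\bar s_2=s_0+s_1s_2$. With $\varphi=\varphi(s_1)$ and $\hat\varphi=\varphi(s_1/\bar s_2)$,

$$N_S=-\frac V{s_2}+\frac2{s_0}\Big[\bar s_2I+s_1\varphi+\frac{\bar s_2}{s_2}\ln\bar s_2\Big]=-\frac{V+2\varphi-2\hat\varphi}{s_2},$$

$$N_D=V\Big(\frac1{s_1}+\frac1{s_2}\Big)+\frac1{s_1}\Big[2\varphi-\frac{2s_0}{\bar s_2}\hat\varphi-1\Big]+\frac{2(\hat C-C)}{s_2}+\frac{2\hat C}{\bar s_2}.$$

Equations (5) and (B3) now give (16). For the negative helicity one uses

$$(1-x)\varphi(x)-xC(x)=-\tfrac12\big[\ln^2(-x)+\pi^2\big]-\ln(-x).$$

A mass $m_q$ of order $m$ matters only in the collinear regions. It shifts $\bar s_2\langle1\rangle_{013}$ by a constant, which cancels in (B3). It also shifts $\langle\bar s_2x_1+x_3\rangle_{013}$ by

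$$\tau=\int_0^1dx\,\ln\Big[1+\frac{m_q^2\,x}{m^2(1-x)}\Big]$$

and $s_1f_V$ by $-2\tau$. These two shifts cancel in $N_D$ when it is written in terms of $V$. Equation (16) therefore holds for the $W$–top loops as well.

**Exchange between the quarks.** Now $\Delta=-s_1x_0x_2-s_0x_1x_4-x_2x_4$. Equation (B1) with $i=1,2$ gives

$$s_0\langle x_4\rangle=I+\langle1\rangle_{024},\qquad s_1\langle x_0\rangle=I+\langle1\rangle_{014}-\langle x_4\rangle .$$

With $B_0(s_1;m,0)-B_0(0;m,0)=1-\ln(-s_1/m^2)$, the triangles and the logarithms of $m$ cancel in $N_S'$ and $N_D'$:

$$N_S'=-2I,\qquad s_1N_D'=2(s_1+s_2)I-1 .$$

Thus $\rho_+=2s_2I$ and $\rho_-=2s_2I-s_2$. Here $I=-{\rm Ls}(s_0,s_1)/s_2$ is the six-dimensional one-mass box [17]. Together with $U(s_0)=-\ln^2(-s_0/m^2)+\text{const}$, this gives (17).
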